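\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{Regular, Energy-Extracting Force-Free Configurations\\ in Kerr Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known exact non-null solutions of force-free electrodynamics (FFE) in Kerr spacetime are singular on the event horizon or the symmetry axis, and none describes energy extraction. We prove that stationary solutions without these defects exist. For small nonzero spin they cover the whole exterior, including the future horizon and the axis, depend on a free function, and carry energy from the hole to infinity in a jet. They are magnetically dominated except at one magnetic null. Their split versions have no magnetic charge and are magnetically dominated everywhere off an equatorial disk. For every spin $0<a<M$ we also obtain regular, magnetically dominated, energy-extracting solutions on a shell containing the horizon. The shell can contain the entire ergoregion when $a\le0.91M$. The solutions satisfy the full nonlinear equations, but they come from a fixed point theorem and are not in closed form.
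\end{abstract}

\section{Introduction}

Near an accreting black hole the inertia of the plasma can be negligible compared with that of the electromagnetic field, and the magnetosphere then obeys FFE. Blandford and Znajek \cite{BZ} argued, by an expansion in the spin, that a stationary force-free field can extract the rotational energy of a Kerr black hole. Such a field should be magnetically dominated and regular on the future horizon and on the axis.

No known exact solution meets these requirements. The solutions of Menon and Dermer \cite{MD}, their generalization by Brennan, Gralla and Jacobson \cite{BGJ}, and the recent constructions in \cite{MA} are null. Non-null solutions were found by Menon \cite{M15} and X.~Wang \cite{XW}. Adhikari, Menon and Medvedev \cite{AMM} added four classes using the foliation method of \cite{M21}. These non-null fields are singular on the horizon or the axis, and \cite{AMM} leaves regularity and energy extraction as open problems. The recent exact split monopole of \cite{YW} addresses a different problem, with a self-gravitating Einstein--Maxwell field.

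The evidence for regular solutions has been perturbative and numerical. The consistency of the monopole expansion was questioned in \cite{GHO} and restored at the level of matched asymptotics in \cite{Armas,Cam}. New analytic jets are still constructed only to finite order in the spin \cite{VV}. Closest to our setting are the model of Beskin and Zheltoukhov \cite{BZh}, which is monopolar near the hole and cylindrical far away, and the computations of Nathanail and Contopoulos \cite{NC}, who found that configurations crossing only one light surface retain a free function. To our knowledge, existence has not been proved for any stationary, magnetically dominated, energy-extracting solution that is regular on the whole horizon.

We give such a proof. The main obstacle is the inner light surface, where the stream equation degenerates. Its position is unknown, and it touches the horizon at the poles. We show that near the horizon the equations can be solved through a symmetric positive system in the sense of Friedrichs \cite{Fr,Mo}, for which neither surface needs a boundary condition. This system determines the current. We then carry the current outward along field lines, following the scheme of Grad and Rubin \cite{GR} (see \cite{SV} for a recent use of their boundary problem in nonrelativistic magnetostatics).

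Section 2 puts the equations in first-order form. Section 3 explains why the solutions of \cite{AMM} fail, develops the linear theory, and proves the main results, Theorems \ref{thmI} and \ref{thmII}.

\section{Equations of Stationary Force-Free Electrodynamics}

A force-free field is a closed 2-form $F$ whose current vector lies in $\ker F$. It is magnetically dominated where $F^2=F_{\mu\nu}F^{\mu\nu}>0$.

Let spacetime be $\mathbb R_v\times\Sigma$, where $\Sigma\subset\mathbb R^3$ is a spherical shell or the exterior of a ball. We use spherical coordinates $(r,\theta,\varphi)$ and put $\varpi=r\sin\theta$. Assume that $\partial_v$ and $\partial_\varphi$ are Killing fields of the metric $g$. Let $\mu$ and $\dv$ be the Euclidean volume form and divergence. Write the spacetime volume form as $\sigma\,dv\wedge\mu$, and set
$$\iota=i_{\partial_\varphi}\mu=r^2\sin\theta\,dr\wedge d\theta .$$

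An axisymmetric vector field $B$ on $\Sigma$ with $\dv B=0$ has a flux function $\psi$, defined by $d\psi=i_B\iota$ and $\psi=0$ on the north axis. Given a smooth rotation law $\Omega(\psi)$, define $\xi=\partial_v+\Omega\,\partial_\varphi$ and
\begin{align}
F&=i_Bi_\xi(dv\wedge\mu)=d\psi\wedge(d\varphi-\Omega\,dv)+B^\varphi\iota ,\label{F}\\
h&=\sigma^{-1}\big(\xi^\flat\otimes\xi^\flat-g(\xi,\xi)\,g\big),\qquad
N=\tfrac12\,\Omega'(\psi)\,(\partial_\Omega h)(B,B).\label{h}
\end{align}
We write $hB$ for the 1-form $h(B,\cdot)$. Outside the next proof, $h$ is restricted to $\Sigma$. The following is a first-order version of the usual stream equation \cite{BZ,GJ}.

\begin{lemma}\label{red}
Let $B$ be $C^1$. Then $dF=0$ and $F^2=2\sigma^{-1}h(B,B)$. If
\begin{equation}
d(hB)+N\iota=\lambda\, i_B\mu\label{main}
\end{equation}
on $\Sigma$ for some function $\lambda$, then $F$ is force-free.
\end{lemma}

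\begin{proof}
Both terms in (\ref{F}) are closed. Up to sign, $*F$ equals $G=\sigma^{-1}\xi^\flat\wedge B^\flat$, which gives $F^2$. Where $B=0$ we have $F=0$. Elsewhere $\ker F=\mathrm{span}\{\xi,B\}$, so the force-free condition is $i_Bi_\xi dG=0$. We have
$$i_\xi G=-hB,\qquad \mathcal L_\xi G=d\Omega\wedge i_{\partial_\varphi}G,\qquad G(\partial_\varphi,B)=-\tfrac12(\partial_\Omega h)(B,B).$$
Since $B(\Omega)=0$, Cartan's formula gives $i_Bi_\xi dG=i_B\big(d(hB)+N\iota\big)$. This 1-form annihilates $\xi$, and by (\ref{main}) it annihilates $T\Sigma$.
\end{proof}

\section{The Search for Regular Solutions in Kerr Geometry}

In ingoing coordinates, which are regular on the future horizon, the Kerr metric is
$$g=-\frac{\Delta}{\rho^2}(dv-as\,d\varphi)^2+2\,dr\,(dv-as\,d\varphi)+\rho^2d\theta^2+\frac{s}{\rho^2}\big(a\,dv-(r^2+a^2)\,d\varphi\big)^2 .$$
Here $s=\sin^2\theta$, $\rho^2=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-)$. Thus $\sigma=\rho^2/r^2$. The horizon has angular velocity $\Omega_H=a/(r_+^2+a^2)$. With
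$$p=1-a\Omega s,\qquad w=a-\Omega(r^2+a^2),\qquad K=\Delta p^2-sw^2=-\rho^2g(\xi,\xi),$$
eq.~(\ref{h}) becomes
\begin{align}
h&=\frac{r^2}{\rho^2}\Big[p^2dr^2-2sw\,dr\,d\varphi+K\,d\theta^2+\Delta s\,d\varphi^2\Big]\label{h1}\\
&=\frac{r^2}{\rho^2}\Big[K\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)+\Delta s\Big(d\varphi-\frac w\Delta\,dr\Big)^2\Big].\label{h2}
\end{align}
The light surfaces are given by $K=0$. From (\ref{h1}),
\begin{equation}
h(\partial_\varphi,\cdot)=0\quad\text{at points of the horizon where }\Omega=\Omega_H.\label{corot}
\end{equation}

Put $I=h(\partial_\varphi,B)=\rho^2\sin\theta\,F^{r\theta}$. Since $i_{\partial_v}F=\Omega\,d\psi$, the radial energy flux is $-T^r{}_v=-\Omega F^{r\theta}\partial_\theta\psi$. The outward power through a sphere is therefore $P=-2\pi\int\Omega I\,\partial_\theta\psi\,d\theta$. For a stationary force-free field it is independent of $r$. Evaluating $I$ at $r_+$ from (\ref{h1}) gives the familiar formula \cite{BZ}
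\begin{equation}
P=2\pi\int_0^\pi\Omega\,(\Omega_H-\Omega)\,\frac{r_+^2+a^2}{\rho^2}\,(\partial_\theta\psi)^2\sin\theta\,d\theta\,\Big|_{r=r_+}.\label{power}
\end{equation}

\subsection{An Obstruction for the Previous Solutions}

The principal null directions are $l_-=-\partial_r$ and $l_+=2(r^2+a^2)\partial_v+2a\partial_\varphi+\Delta\partial_r$. Their orthogonal complement, the screen, is spanned by $\partial_\theta$ and $e=\partial_\varphi+as\,\partial_v$. Every solution listed in \cite{AMM} has the form
\begin{equation}
F=l_+^\flat\wedge A_++l_-^\flat\wedge A_-\label{old}
\end{equation}
with screen 1-forms $A_\pm$. This is the Newman--Penrose class $\phi_1=0$, also studied in \cite{XW}.

\begin{proposition}
If a field of the form (\ref{old}) is continuous on a sphere of constant $v$ and $r$, then $F^2$ vanishes somewhere on that sphere. Wherever it is regular on the future horizon, $-T^r{}_v\le0$.
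\end{proposition}

\begin{proof}
The screen bundle projects isomorphically onto $TS^2$. Hence $A_+$ has a zero, and there $F^2\propto g(A_+,A_-)=0$. Next, $i_{l_+}F$ lies in the screen and $i_eF$ is orthogonal to it, so $T(l_+,e)=0$. On the horizon $\nabla r=l_+/(2\rho^2)$ and $\rho^2\partial_v=l_+/2-ae$. Thus $-T^r{}_v=-T(l_+,l_+)/(4\rho^4)\le0$.
\end{proof}

We therefore start from fields whose magnetic flux threads the horizon.

\subsection{Corotating Seed Solutions}\label{seeds}

We treat two settings, I and II, together. In each, the horizon is $r=r_0$ and $y=r-r_0$. The tensor $h$ will be close to a smooth axisymmetric tensor
\begin{equation}
h_0=A\,dy^2+y\,\gamma ,\label{h0}
\end{equation}
where $A>0$ and $\gamma=\gamma(y)$ is a Riemannian metric on $S^2$, including at $y=0$. We write $d_S$ and $\dv_S$ for the operators of the unit sphere. Let $\mathcal V$ be the completion of $C_c^\infty(\mathrm{int}\,\Sigma)$ in the energy norm $\big(\int h_0^{-1}(d\Phi,d\Phi)\,\mu\big)^{1/2}$.

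\begin{lemma}\label{hor}
Suppose $\Phi\in\mathcal V$ and $\dv(h_0^{-1}d\Phi)=0$ for $0<y<y_1$. Then $u=\Phi/y$ and $h_0^{-1}d\Phi$ are smooth on $0\le y<y_1$. On compact subsets, each of their derivatives is bounded by a constant times the energy norm. If $\Phi>0$ for $y>0$, then $u>0$ at $y=0$.
\end{lemma}

\begin{proof}
We raise the dimension, as in \cite{We}. We have $h_0^{-1}d\Phi=A^{-1}(u+yu_y)\partial_y+\gamma^{-1}d_Su$, so
$$\frac{r^2}{A}(yu_{yy}+2u_y)+\Big(\frac{r^2}{A}\Big)_y(u+yu_y)+r^2\dv_S(\gamma^{-1}d_Su)=0 .$$
Put $y=|Y|^2/4$ with $Y\in\mathbb R^4$. Then $yu_{yy}+2u_y$ is the Laplacian in $Y$, and $yu_y=\frac12Y\cdot\partial_Yu$. The equation becomes elliptic with smooth coefficients on a domain in $\mathbb R^4\times S^2$.

The radial measure is $y\,dy$. Hardy's inequality $\int u^2dy\le4\int\Phi_y^2\,dy$ and the identity $yu_y=\Phi_y-u$ bound the $H^1$ norm of $u$ by the energy norm. The set $Y=0$ has codimension four and hence zero capacity, so $u$ is a weak solution across it. Interior regularity makes $u$ smooth in $Y$. A smooth radial function is smooth in $|Y|^2$, with corresponding estimates \cite{Wh}. The last claim is the strong maximum principle for nonnegative solutions.
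\end{proof}

A \emph{seed} is a smooth axisymmetric field $B_0$, bounded with all derivatives, such that:
\begin{itemize}
\item[(S1)] $\dv B_0=0$ and $d(h_0B_0)=0$.
\item[(S2)] $B_0^r>0$ on the horizon, and the flux function $\psi_0$ equals $2$ on the south axis.
\item[(S3)] $\psi_0>0$ off the north axis. For each $\psi_*<2$, the map $\sqrt{\psi_0}\,e^{i\varphi}$ from $\{\psi_0\le\psi_*\}$ to $\mathbb C$ is a submersion, with uniform bounds.
\end{itemize}

Fix an integer $k\ge4$ and a function $\Lambda\in C_c^\infty(\mathbb R)$ that equals $1$ on some interval $[2-\eta,2+\eta]$ with $0<\eta<1$. We write $\|\cdot\|_k$ for the uniformly local Sobolev norm, the supremum of the $H^k$ norms of Cartesian components over patches of $\Sigma$ of unit size. It controls the $C^{k-2}$ norm, and it is the usual $H^k$ norm on bounded sets.

\subsubsection*{I. The whole exterior}

Fix $M$, let $r_0=2M$ and $\Sigma=\{r\ge2M\}$, and take
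$$\Omega=\Omega_H\Lambda(\psi),\qquad\text{with small parameter }\delta=a .$$
For $a=0$, eq.~(\ref{h1}) gives $h_0=dr^2+r(r-2M)(d\theta^2+s\,d\varphi^2)$. Fix $\ell>2\sqrt2M$. Our seed is a monopole plus a uniform field:
\begin{equation}
B_0=\frac{\partial_r}{r^2}+\frac2{\ell^2}\,\partial_{x_3},\qquad
\psi_0=1-\cos\theta+\frac{\varpi^2}{\ell^2},\qquad
h_0B_0=d\Big(-\frac1r+\frac{2(r-2M)\cos\theta}{\ell^2}\Big).\label{seedI}
\end{equation}
This gives (S1) and (S2). The only zero of $B_0$ is at $r=\ell/\sqrt2$ on the south axis, and it is nondegenerate. The map in (S3) pulls the area form back to $\frac12i_{B_0}\mu\ne0$. The set $\{\psi_0\le\psi_*\}$ has a single end, $x_3\to+\infty$, where the map tends to $(x_1+ix_2)/\ell$ with all derivatives. This gives (S3).

To put the metrics with small $a>0$ on the same $\Sigma$, we pull them back by
$$(r,\varphi)\mapsto\Big(r-(2M-r_+)\,\kappa_0(r),\ \varphi-(1-\kappa_0(r))\int_r^\infty\frac{a}{\Delta}\,dr'\Big),$$
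where the cutoff $\kappa_0$ is $1$ for $r\le3M$ and $0$ for $r\ge4M$. This pulls $h$ back and multiplies it by a Jacobian factor, which equals $1$ for $r\ge4M$. By (\ref{h1}), $h-h_0=O(a+|\Omega|)$ on every fixed cylinder about the axis. By (\ref{h2}), $h-h_0=O(a^2r^{-2})$ for $r\ge4M$ when $\Omega=0$. Both bounds also hold for all spatial derivatives at fixed $\Omega$, and the $\Omega$-derivatives of $h$ are bounded on the cylinder.

\subsubsection*{II. A shell, for arbitrary spin}

Fix $0<a<M$ and let $r_0=r_+$. When $\Omega=\Omega_H$, the function $K$ decreases with $s$. It is therefore positive for $r_+<r<r_L$, where $r_L>r_+$ is the unique root of the equatorial equation
\begin{equation}
r_+^4(r-r_-)=a^2(r-r_+)(r+r_+)^2 .\label{rL}
\end{equation}
Substituting $r=2M=r_++r_-$ and $a^2=r_+r_-$ shows that $r_L>2M$ exactly when $r_+>\sqrt2M$. This is the condition $a^2<2(\sqrt2-1)M^2$.

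Fix $R\in(r_+,r_L)$, let $\Sigma=\{r_+\le r\le R\}$, and take
$$\Omega=\Omega_H\big(1-\epsilon+\epsilon\Lambda(\psi)\big),\qquad\text{with small parameter }\delta=\epsilon .$$
Let $h_0$ be $h$ at $\epsilon=0$. There $w/\Delta=-\Omega_H(r+r_+)/(r-r_-)$ is smooth, and we absorb its integral into $\varphi$. Then (\ref{h2}) shows that $h_0$ has the form (\ref{h0}).

Solve $\dv(h_0^{-1}d\Phi_0)=0$ by Lax--Milgram, with $\Phi_0=0$ at $r_+$ and $\Phi_0=1$ at $R$. The solution is axisymmetric, smooth on $\Sigma$, and satisfies $0<\Phi_0<1$ inside. By Lemma \ref{hor} and Hopf's lemma, $h_0^{-1}d\Phi_0$ has a positive radial component on both boundary spheres. Let $B_0$ be the positive multiple of this field that satisfies (S2).

We claim that $\Phi_0$ has no interior critical point. Suppose it has one, with value $t$. By the maximum principle, every component of $\{\Phi_0>t\}$ reaches the outer sphere, so this set is connected. The same holds for $\{\Phi_0<t\}$. The leading Taylor term of the analytic function $\Phi_0-t$ has degree at least two and is harmonic for the frozen coefficients. In the meridional half-annulus there are then at least four sectors of alternating sign at the point, or at least three if it lies on the axis. Join two sectors of the same sign by a path on which that sign is kept, and close the path at the critical point. The resulting Jordan curve encloses a sector of the opposite sign. This contradicts the maximum principle on the corresponding solid of revolution.

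Thus $B_0(\Phi_0)>0$ on $\Sigma$. Every field line starts on the horizon, so $0<\psi_0<2$ off the axis. Since $B_0$ is poloidal and nowhere zero, (S3) follows as in setting I.

\subsubsection*{Bounds common to both settings}

Call $B$ \emph{admissible} if it is axisymmetric, $\dv B=0$ and $\|B-B_0\|_k\le\nu$, where $\nu$ is a small constant. Integrating $\partial_\theta\psi=r^2\sin\theta\,B^r$ from the nearer half-axis gives $|\psi-\psi_0|\le C\nu(1+\varpi^2)$. In setting I we can therefore fix $L>4M$ such that $\psi>2$ and $\psi\notin\mathrm{supp}\,\Lambda$ for $\varpi\ge L$. In setting II we take $L>R$.

On $\varpi\le2L$ the function $\psi$ is bounded in $\|\cdot\|_{k+1}$, because $d\psi=i_B\iota$. Hence every admissible $B$ satisfies
\begin{equation}
\|h-h_0\|_{k+1}+\|N\|_k\le C\delta;\qquad N=0\ \text{ and }\ |\partial^j(h-h_0)|\le C_j\,\delta\,r^{-2}\ \text{ for }\varpi\ge L.\label{small}
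\end{equation}

\subsection{Crossing the Inner Light Surface}

Consider the linear operator from vector fields to 1-forms
\begin{equation}
\mathcal AU=i_B\,d(hU)-(\dv U)\,hB .\label{A}
\end{equation}
The coefficient of $\partial_jU^m$ in $(\mathcal AU)_i$ is
$$B^jh_{im}-\delta^j_i\,(hB)_m-(hB)_i\,\delta^j_m .$$
It is symmetric in $i$ and $m$, whatever the signature of $h$. Symmetrizing with a multiple of the divergence is Godunov's device \cite{Go}. The positivity used below comes from the simple zero of $\Delta$ and is a stationary form of the red-shift effect \cite{DR}.

\begin{lemma}\label{collar}
There is a $\tau>0$ such that the following holds on the collar $\mathcal C=\{0\le y\le\tau^2\}$, for all sufficiently small $\nu,\delta$ and every admissible $B$. There is a linear map $f\mapsto U$ on axisymmetric data with $U$ axisymmetric and
$$\mathcal AU=f,\qquad\|U\|_{H^k(\mathcal C)}\le C\|f\|_{H^k(\mathcal C)} .$$
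If $(B,f)$ converges weakly in $H^k(\mathcal C)$, so does $U$.
\end{lemma}

\begin{proof}
First take $(B,h)=(B_0,h_0)$. Write $B_0=n\partial_y+b$ and $U=q\partial_y+X$, with $b$ and $X$ tangent to $S^2$. Put $\omega=\partial_y(y\gamma X)-d_S(Aq)$. Then $d(h_0U)=dy\wedge\omega+y\,d_S(\gamma X)$, and
\begin{equation}
\mathcal AU=-\big[\omega(b)+An\dv U\big]dy+n\omega+y\,i_bd_S(\gamma X)-y\,(\dv U)\,\gamma b ,\label{A0}
\end{equation}
where $\dv U=\partial_yq+2q/r+\dv_SX$.

Set $y=\tau^2z$ and $S=\diag\big(\tau(An)^{-1/2},(n\gamma)^{-1/2}\big)$. Here $A,n,\gamma$ are evaluated at $y=0$, where $n>0$ by (S2), and indices on $S^2$ are moved with the round metric. For general $(B,h)$, define $\mathcal P$ by
$$e^{z/4}S^T\mathcal A\big(e^{-z/4}SV\big)=\mathcal DV+\mathcal PV,\qquad
\mathcal D=\diag\Big(-\partial_z+\frac14,\ z\partial_z+1-\frac z4\Big).$$
In (\ref{A0}), the terms $-An\,\partial_yq\,dy$ and $n\,\partial_y(y\gamma X)$ produce $\mathcal D$ up to $O(\tau^2)$. Every other term acquires at least one factor of $\tau$. The transformation is a congruence, so the principal coefficients of $\mathcal P$ are symmetric. On $0\le z\le1$, all coefficients of $\mathcal P$ have $H^k$ norm at most
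$$\epsilon_1=C\tau+C_\tau(\nu+\delta).$$

Extend these coefficients and the right-hand side to $\mathbb R\times S^2$ by a fixed Sobolev extension operator acting in $z$. This preserves symmetry. In the coefficients of $\mathcal D$, replace $z$ by a smooth function $\beta(z)$ that equals $z$ on $[0,1]$, is constant near each infinity, and satisfies $|\beta|\le3/2$ and $0\le\beta'\le1$. For $V=(V_1,V_2)$, integration by parts gives
$$\langle\mathcal DV,V\rangle_{L^2}=\int\frac14V_1^2+\Big(1-\frac\beta4-\frac{\beta'}2\Big)|V_2|^2\ \ge\ \frac18\|V\|_{L^2}^2 .$$

Covariant derivatives $\nabla$ on $S^2$ commute with $\mathcal D$. The commutator $[\partial_z^j,\mathcal D]$ is the nonnegative term $\diag(0,j\beta')\,\partial_z^j$ plus terms with fewer $z$-derivatives. Give $H^k$ the inner product with norm
$$|V|_k^2=\sum_{i+j\le k}\epsilon_0^{\,j}\,\|\nabla^i\partial_z^jV\|_{L^2}^2 .$$
The terms with fewer $z$-derivatives contribute $O(\epsilon_0^{1/2})|V|_k^2$. For a small fixed $\epsilon_0$ we obtain $\langle\mathcal DV,V\rangle_k\ge\frac1{10}|V|_k^2$.

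In $\langle\mathcal PV,V\rangle_k$, symmetry removes the term with $k+1$ derivatives after one integration by parts. Since $k>5/2$, the Sobolev product and commutator estimates then give $|\langle\mathcal PV,V\rangle_k|\le C\epsilon_1|V|_k^2$. Choose $\tau$ small, and then $\nu$ and $\delta$ small. Then
$$\langle(\mathcal D+\mathcal P)V,V\rangle_k\ge\tfrac1{20}|V|_k^2\qquad(V\in H^{k+1}),$$
and the same inequality holds in $L^2$.

Apply Galerkin's method in this inner product, with subspaces whose union is dense in $H^{2k}$. The approximations exist and are bounded in $H^k$. For a weak limit $V$, the residual is $L^2$-orthogonal to the range of the positive elliptic operator $H^{2k}\to L^2$ that defines $\langle\cdot,\cdot\rangle_k$. That operator is onto, so the residual vanishes. The $L^2$ inequality gives uniqueness. Uniqueness and the uniform bound give linearity and weak continuity. Finally, restrict to $0\le z\le1$ and average over rotations about the axis.
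\end{proof}

We take $\tau,\nu,\delta$ small enough that also $B^r>0$ and $h(B,B)>0$ on $\mathcal C$, with uniform lower bounds.

\subsection{Continuing Away from the Horizon}

\begin{lemma}\label{transport}
Let $B$ be admissible, with $\nu$ small. Let $\lambda\in H^{k-1}(\mathcal C)$ be axisymmetric, with $B(\lambda)=0$, and suppose that $\lambda$ vanishes on the part of the horizon where $\psi\ge2-\eta$. Then $\lambda$ is a function of $\psi$. Extending that function by zero for $\psi\ge2-\eta$ defines $\lambda(\psi)$ on $\Sigma$, and $\|\lambda(\psi)\|_{k-1}\le C\|\lambda\|_{H^{k-1}(\mathcal C)}$.
\end{lemma}

\begin{proof}
For $\theta\le\pi/4$, use coordinates $(r,x_1,x_2)$. Integrating $\partial_\theta\psi$ gives
$$\frac{\psi}{\varpi^2}=\int_0^1\Big(\frac{B^r}{\cos\theta}\Big)(r,tx_1,tx_2)\,t\,dt .$$
The dilation increases $H^k$ norms by at most a factor $t^{-1}$, so this average is bounded in $\|\cdot\|_k$ on $\varpi\le2L$. The rest of the set $\{\psi_0\le2-\eta/4\}$ is bounded and stays away from the axis. On that whole set, $\Pi=\sqrt\psi\,e^{i\varphi}$ therefore differs from the map in (S3) by $O(\nu)$ in $\|\cdot\|_k$. So $\Pi$ is a uniform $H^k$ submersion on $\{\psi<2-\eta/2\}$.

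On the part of $\mathcal C$ in this region, $(r,\Pi)$ are coordinates because $B^r>0$, and $\lambda$ is independent of $r$ in them. In three dimensions, composition with an $H^k$ diffeomorphism or its inverse is bounded on $H^j$ for $0\le j\le k$ when $k>5/2$ \cite{IKT}. Hence $\lambda=\tilde\lambda\circ\Pi$, where $\tilde\lambda\in H^{k-1}(\mathbb C)$ is radial and supported in $|\Pi|^2\le2-\eta$. On patches of uniform size elsewhere, complete $\Pi$ to a coordinate system by a linear function and apply the same composition bound.
\end{proof}

Put $y_0=\tau^2/8$ and fix two cutoffs. The first, $\chi(y)$, equals $1$ for $y\le y_0$ and is supported in $y<2y_0$. The second, $\zeta(y)$, equals $1$ for $y\le4y_0$ and is supported in $y<\tau^2$.

\begin{lemma}\label{outer}
Let $J$ be a closed 2-form supported in $\varpi\le2L$, let $\alpha$ be a 1-form supported in $\varpi\ge L$, and let $f_0$ be a function supported in $\mathcal C$. Suppose all three are axisymmetric and vanish for $y\le y_0$. Then there is an axisymmetric $W$, linear in the data, with
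$$d(h_0W)=J+d\alpha,\qquad\dv W=f_0,$$
$$\|W\|_k+\|\chi W\|_{k+1}\le C\big(\|J\|_{k-1}+\|\chi J\|_k+\|\alpha\|_{H^k(\Sigma)}+\|f_0\|_k\big).$$
If the data are bounded in these norms and converge as distributions, then $W$ converges as a distribution.
\end{lemma}

\begin{proof}
Extend $J$ by zero to the inner ball. We first find $\alpha_1$ with $d\alpha_1=J$ and $\|\alpha_1\|_k\le C\|J\|_{k-1}$. In setting II we use the Poincar\'e operator on a ball, which gains one derivative \cite{CM}.

In setting I we use the Biot--Savart integral. Its kernel is $O(|x|^{-2})$, and $J$ is bounded and supported in a cylinder. The integral therefore converges absolutely, and
$$|\alpha_1|\le C(1+\varpi)^{-1}\|J\|_{k-1}.$$
Truncating the cylinder and passing to the limit shows that $d\alpha_1=J$ and that the Euclidean dual $\alpha_1^\sharp$ is divergence-free. Interior estimates give the bound on $\|\alpha_1\|_k$.

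On the ball $r\le r_0+y_0$ we have $\alpha_1=dg_1$, with $g_1\in H^{k+1}$ of mean zero. Let $\chi_0$ equal $1$ for $y\le y_0/2$ and be supported in $y<y_0$. Then $\alpha_2=\alpha+\alpha_1-d(\chi_0g_1)$ vanishes for $y\le y_0/2$. Set $W=h_0^{-1}(\alpha_2+d\Phi)$, where $\Phi\in\mathcal V$ solves
$$\int h_0^{-1}(d\Phi,d\phi)\,\mu=-\int\big[h_0^{-1}(\alpha_2,d\phi)+f_0\phi\big]\mu\qquad\text{for all }\phi\in C_c^\infty(\mathrm{int}\,\Sigma).$$
The right side is bounded on $\mathcal V$. This is immediate in setting II. In setting I we may subtract the divergence-free field $\alpha_1^\sharp$ from $h_0^{-1}\alpha_2$. The difference lies in $L^2$, because $h_0$ is Euclidean up to $O(1/r)$ and $r^{-1}(1+\varpi)^{-1}\in L^2(\Sigma)$. So $\Phi$ exists and is unique.

Local elliptic estimates, including the Dirichlet estimate at $r=R$ in setting II, bound $\|W\|_k$ on $y\ge y_0/4$. Lemma \ref{hor} bounds all derivatives of $W$ on $y\le y_0/3$. The remaining part of $\chi W$ has compact support where $h_0$ is positive definite. The div--curl estimate bounds its $H^{k+1}$ norm by $C(\|\chi J\|_k+\|f_0\|_k+\|W\|_k)$.

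Averaging over rotations makes $W$ axisymmetric. The continuity claim follows from dominated convergence for the Biot--Savart integral and from weak continuity of the other bounded linear maps.
\end{proof}

\subsection{New Solutions}

\begin{proposition}\label{fixed}
In either setting, for all sufficiently small $\delta$, there is an admissible $B$ with $\|B-B_0\|_k\le C\delta$ that solves (\ref{main}). Here $\lambda=\lambda(\psi)$ vanishes for $\psi\ge2-\eta$.
\end{proposition}

\begin{proof}
Fix $\tau$ and $\nu$ as above. All constants below are independent of $\delta$. Let $\mathcal K$ be the set of pairs $(B,W)$ with $B$ admissible, $W$ axisymmetric, and $\|W\|_k+\|\chi W\|_{k+1}\le1$. It is convex, and it is compact in $C^1_{\rm loc}(\Sigma)$. Given $(B,W)\in\mathcal K$, compute $\psi,\Omega,h,N$ from $B$, and put
$$E=(h-h_0)(B_0+W).$$
By (\ref{small}), $\|E\|_k+\|\chi E\|_{k+1}\le C\delta$.

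\emph{Step 1: the current.} Use Lemma \ref{collar} to solve
\begin{equation}
\mathcal AU=-i_B\big(d(\chi E)+N\iota\big)\quad\text{on }\mathcal C,\qquad\|U\|_{H^k(\mathcal C)}\le C\delta .\label{step1}
\end{equation}
Contracting with $B$ gives $h(B,B)\dv U=0$, so $\dv U=0$. Equation (\ref{step1}) then says that $B$ annihilates the 2-form $d(hU+\chi E)+N\iota$. Therefore
\begin{equation}
d(hU+\chi E)+N\iota=\lambda\,i_B\mu\quad\text{on }\mathcal C,\qquad\|\lambda\|_{H^{k-1}(\mathcal C)}\le C\delta .\label{lam}
\end{equation}
The left side is closed, so $B(\lambda)=0$.

On the cap of the horizon where $\psi\ge2-\eta$ we have $\Omega=\Omega_H$. By (\ref{corot}) and (\ref{h0}), the axisymmetric form $hU+\chi E$ has no $d\varphi$ component there. The left side of (\ref{lam}) thus pulls back to zero on the cap. Since $B^r>0$, we get $\lambda=0$ on the cap. Lemma \ref{transport} extends $\lambda$ to a function $\lambda(\psi)$ on $\Sigma$, supported in $\varpi\le L$, with $\|\lambda\|_{k-1}\le C\delta$.

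\emph{Step 2: the outer field.} We solve
\begin{equation}
d(h_0\widehat W)=\lambda\,i_B\mu-N\iota-d\big[\zeta(hU+\chi E)\big]-d\big[(1-\chi)E\big],\qquad\dv\widehat W=-U(\zeta).\label{step2}
\end{equation}
Each of the four 2-forms on the right is closed. By (\ref{lam}), the first three cancel for $y\le4y_0$. Hence all the data vanish for $y\le y_0$.

Let $\kappa(\varpi)$ equal $1$ for $\varpi\le L$ and be supported in $\varpi<2L$. Put $\alpha=-(1-\kappa)E$, and write the right side of the first equation as $J+d\alpha$. Then $J$ is supported in $\varpi\le2L$, and $\|J\|_{k-1}\le C\delta$. By (\ref{small}) and the integrability of $r^{-4}$, we have $\|\alpha\|_{H^k(\Sigma)}\le C\delta$. Finally,
$$\chi J=-d\big[(1-\chi)\chi E\big]+(1-\chi)\,d\chi\wedge E,$$
so $\|\chi J\|_k\le C\delta$. Lemma \ref{outer} gives $\widehat W$ with $\|\widehat W\|_k+\|\chi\widehat W\|_{k+1}\le C\delta$.

\emph{Step 3: the fixed point.} Put $\widehat B=B_0+\zeta U+\widehat W$. It is divergence-free, and $\|\widehat B-B_0\|_k\le C\delta$. For small $\delta$, the map $(B,W)\mapsto(\widehat B,\widehat W)$ therefore sends $\mathcal K$ into itself.

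This map is continuous. Along a convergent sequence in $\mathcal K$, the quantities $\psi,h,N,E$ converge locally uniformly, and weakly in the local Sobolev spaces in which they are bounded. By Lemma \ref{collar}, $U$ converges weakly in $H^k(\mathcal C)$ and hence in $C^1$. By (\ref{lam}), $\lambda(\psi)$ converges locally uniformly. Lemma \ref{outer} and the uniform bounds then give convergence of $\widehat W$ in $C^1_{\rm loc}$.

The Schauder--Tychonoff theorem gives a fixed point. There $B=B_0+\zeta U+W$, and since $\zeta\chi=\chi$,
$$hB=h_0B_0+h_0W+\zeta(hU+\chi E)+(1-\chi)E .$$
Applying $d$ and using (S1) and (\ref{step2}) gives (\ref{main}).
\end{proof}

\subsubsection*{I. Jets on the whole exterior}

\begin{theorem}\label{thmI}
Fix $M>0$, $\ell>2\sqrt2M$, an integer $m\ge2$, and any $\Lambda\in C_c^\infty(\mathbb R)$ equal to $1$ near $2$. For all sufficiently small $a>0$, Kerr spacetime carries a stationary, axisymmetric force-free field $F$ with $\Omega=\Omega_H\Lambda(\psi)$ and the following properties.
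\begin{enumerate}
\item $F$ is $C^m$ on all of $r\ge r_+$, including the future horizon and the whole axis. Its field $B$ is uniformly within $O(a)$ of the seed (\ref{seedI}).
\item $F^2>0$ except on a single stationary worldline on the south axis, where $F=0$.
\item With $c=8M^2/\ell^2$ and $\Lambda$ evaluated at $1-\cos\theta+\frac c2\sin^2\theta$, the power is
$$P=2\pi\Omega_H^2\Big[\int_0^\pi\Lambda(1-\Lambda)(1+c\cos\theta)^2\sin^3\theta\,d\theta+O(a)\Big].$$
It is positive if $0\le\Lambda\le1$ and $\Lambda\not\equiv1$ on $[0,2]$. The energy flows to infinity inside a cylinder about the north axis.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{fixed} with $k=m+2$ and Lemma \ref{red} give existence and the first property.

Outside a small ball about the zero of $B_0$, the function $h_0(B_0,B_0)$ has a positive lower bound, so $h(B,B)>0$ there. Inside the ball $h$ is positive definite, and $B$ has exactly one zero by the inverse function theorem. Axisymmetry puts that zero on the axis. This proves the second property.

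The value and sign of $P$ follow from (\ref{power}). Contracting (\ref{main}) with $\partial_\varphi$ gives $dI=\lambda\,d\psi$. So $I$ is a function of $\psi$ that is constant for $\psi\ge2-\eta$. The constant is zero, because $I$ vanishes on the south axis. The outward energy flux is thus confined to $\{\psi\le2-\eta\}$. This set lies in $\varpi\le L$ and is unbounded only as $x_3\to+\infty$.
\end{proof}

These fields carry magnetic charge. It can be removed by splitting them at an equatorial disk, as in \cite{BZ}.

\begin{corollary}
For small $a>0$ there is a stationary field without magnetic charge that is force-free, $C^m$ and magnetically dominated on each closed half, $\theta\le\pi/2$ and $\theta\ge\pi/2$, of the region $r\ge r_+$. It has $\Omega=\Omega_H/2$ on every field line meeting the horizon, and it extracts from the hole the power
$$P=\frac{2\pi}3\,\Omega_H^2\Big(1+\frac{3c}4+\frac{c^2}5+O(a)\Big).$$
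\end{corollary}

\begin{proof}
Take $\Lambda=1/2$ on $[0,3/2]$. This covers the northern horizon, where $\psi\le1+c/2+O(a)<3/2$. Keep $F$ on the northern half, and use its pullback under $\theta\mapsto\pi-\theta$ on the southern half. The two pullbacks to the equator agree, so $dF=0$ as a distribution. The fluxes through the two hemispheres cancel, and the null has been discarded. The power is $\pi\Omega_H^2\big[\int_0^1(1+cx)^2(1-x^2)\,dx+O(a)\big]$.
\end{proof}

As $c\to0$, the leading term tends to the Blandford--Znajek monopole value $2\pi\Omega_H^2/3$.

\subsubsection*{II. Energy extraction at every subextremal spin}

\begin{theorem}\label{thmII}
Fix $0<a<M$ and $r_+<R<r_L$, with $r_L$ given by (\ref{rL}). Let $m$ and $\Lambda$ be as in Theorem \ref{thmI}. For all sufficiently small $\epsilon>0$ there is a stationary, axisymmetric force-free field on $r_+\le r\le R$ with $\Omega=\Omega_H(1-\epsilon+\epsilon\Lambda(\psi))$. It is $C^m$ and satisfies $F^2>0$ everywhere, including the future horizon and the axis. If $0\le\Lambda\le1$ and $\Lambda\not\equiv1$ on $[0,2]$, then $P>0$. If $a^2<2(\sqrt2-1)M^2$, one may take $R>2M$, so that the domain contains the whole ergoregion.
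\end{theorem}

\begin{proof}
Apply Proposition \ref{fixed} with $k=m+2$ and Lemma \ref{red}. In Section \ref{seeds} we showed that $h_0(B_0,B_0)>0$ on the compact shell, so $h(B,B)>0$ for small $\epsilon$. Under the stated conditions on $\Lambda$, the integrand of (\ref{power}) is nonnegative and not identically zero. The last claim was checked after (\ref{rL}).
\end{proof}

\section{Conclusion}

The non-null solutions of \cite{AMM} belong to an algebraic class that allows neither regular magnetic domination on a whole sphere nor energy extraction. Outside that class, we have shown that the full force-free equations in Kerr geometry have infinite-dimensional families of solutions with both properties. At small spin they extend from the horizon to infinity. At every subextremal spin they exist on a shell of explicit size.

The results have limits. The solutions are not in closed form, and we have not proved uniqueness or stability. The smallness thresholds for $a$ and $\epsilon$ are not computed, and they depend on the fixed data, including the order of differentiability. The rotation law is prescribed, which amounts to choosing a distant load, and the field lines do not cross an outer light surface. Proving existence for the uncollimated Blandford--Znajek monopole, whose field lines do cross one, remains open.

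\begin{thebibliography}{99}
\bibitem{BZ} R.~D.~Blandford and R.~L.~Znajek, Mon. Not. R. Astron. Soc. 179 (1977) 433.
\bibitem{MD} G.~Menon and C.~D.~Dermer, Gen. Rel. Grav. 39 (2007) 785.
\bibitem{BGJ} T.~D.~Brennan, S.~E.~Gralla and T.~Jacobson, Class. Quantum Grav. 30 (2013) 195012.
\bibitem{MA} G.~Menon and R.~Adhikari, \emph{Further results on null and force-free electromagnetic fields}, arXiv:2603.14046.
\bibitem{M15} G.~Menon, Phys. Rev. D 92 (2015) 024054.
\bibitem{XW} X.~Wang, \emph{Constraints on force-free magnetospheres for Kerr(-AdS) black holes with non-null currents}, arXiv:1505.04781.
\bibitem{AMM} R.~Adhikari, G.~Menon and M.~V.~Medvedev, \emph{Non-null and force-free electromagnetic configurations in Kerr geometry}, arXiv:2310.14375.
\bibitem{M21} G.~Menon, Class. Quantum Grav. 38 (2021) 145018.
\bibitem{YW} Y.~Wang, \emph{An exact engine for black-hole jets: a self-gravitating Einstein--Maxwell split-monopole solution}, arXiv:2609.02742.
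\bibitem{GHO} G.~Grignani, T.~Harmark and M.~Orselli, arXiv:1804.05846.
\bibitem{Armas} J.~Armas, Y.~Cai, G.~Comp\`ere, D.~Garfinkle and S.~E.~Gralla, JCAP 04 (2020) 009.
\bibitem{Cam} F.~Camilloni et al., JCAP 07 (2022) 032.
\bibitem{VV} L.~Villarin and I.~Vega, \emph{Analytic force-free jet from disk-fed rotating black holes}, arXiv:2602.21865.
\bibitem{BZh} V.~S.~Beskin and A.~A.~Zheltoukhov, arXiv:1303.1644.
\bibitem{NC} A.~Nathanail and I.~Contopoulos, \emph{Black hole magnetospheres}, arXiv:1404.0549.
\bibitem{Fr} K.~O.~Friedrichs, Comm. Pure Appl. Math. 11 (1958) 333.
\bibitem{Mo} J.~Moser, Ann. Scuola Norm. Sup. Pisa 20 (1966) 265.
\bibitem{GR} H.~Grad and H.~Rubin, Proc. 2nd UN Conf. on the Peaceful Uses of Atomic Energy 31 (1958) 190.
\bibitem{SV} D.~S\'anchez-Sim\'on del Pino and J.~J.~L.~Vel\'azquez, arXiv:2611.20860.
\bibitem{GJ} S.~E.~Gralla and T.~Jacobson, Mon. Not. R. Astron. Soc. 445 (2014) 2500.
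\bibitem{We} A.~Weinstein, Bull. Amer. Math. Soc. 59 (1953) 20.
\bibitem{Wh} H.~Whitney, Duke Math. J. 10 (1943) 159.
\bibitem{Go} S.~K.~Godunov, \emph{Symmetric form of the equations of magnetohydrodynamics}, Numer. Methods Mech. Contin. Medium 1 (1972) 26.
\bibitem{DR} M.~Dafermos and I.~Rodnianski, Comm. Pure Appl. Math. 62 (2009) 859.
\bibitem{IKT} H.~Inci, T.~Kappeler and P.~Topalov, \emph{On the regularity of the composition of diffeomorphisms}, Mem. Amer. Math. Soc. 226 (2013).
\bibitem{CM} M.~Costabel and A.~McIntosh, Math. Z. 265 (2010) 297.
\end{thebibliography}

\end{document}
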